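\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\A{{\mathcal A}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf A positive product formula for heat kernels and affine root systems}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
In this paper, we study the affine version of R\"osler's positivity problem: is the product of two heat kernels, at times $s$ and $t$, a positive mixture of heat kernels at time $st/(s+t)$? We solve it completely in rank one, where the answer is yes if and only if both multiplicities are nonnegative. We also solve it on the simplex, for three continuous series of multiplicities in every rank, and on all compact symmetric spaces. As a by-product, we obtain a multiplication theorem for the range of the heat operator.

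\section{Introduction}

The positivity of the product formula is a long-standing question of Dunkl analysis. Let $J_k$ be the Bessel function of a finite root system with multiplicity $k\geq0$. R\"osler's conjecture (see \cite{Roesler03}) states that for all $a$ and $b$ there is a probability measure $\nu_{a,b}$ such that
\begin{equation}\label{finite}
J_k(a,x)\,J_k(b,x)=\int J_k(c,x)\,d\nu_{a,b}(c)\qquad\text{for all $x$.}
\end{equation}
This is classical in rank one and for the multiplicities of symmetric spaces. R\"osler \cite{Roesler07} proved it for three continuous series of multiplicities on $B_n$.

By \cite{Roesler98}, the heat kernel of the Weyl chamber is
$$
p_t(a,x)=C\,t^{-\delta}\,e^{-(|a|^2+|x|^2)/(4t)}\,J_k\Big(\frac a{2t},x\Big)
$$
for some constants $C$ and $\delta$. Hence \eqref{finite} is equivalent to
\begin{equation}\tag{P}\label{P}
p_s(a,x)\,p_t(b,x)=\int p_\tau(c,x)\,d\mu^{s,t}_{a,b}(c),\qquad
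\tau=\frac{st}{s+t},\qquad \mu^{s,t}_{a,b}\geq0 .
\end{equation}
In this form the problem makes sense for an affine root system. The chamber becomes an alcove, and $p_t$ becomes the heat kernel of the Heckman--Opdam polynomials \cite{RR11}. In rank one, the Weyl group is the infinite dihedral group and $p_t$ is the Jacobi heat kernel. The measure $\mu^{s,t}_{a,b}$ is obtained by running the heat equation backwards, and we will see that in rank one $\tau$ is the last time at which it can be positive.

Earlier work on the affine problem concerns $k=1$. In that case, Frenkel \cite{Frenkel} expressed the orbital integrals of a loop group by the heat kernel of a compact group, and \eqref{P} is the formula predicted by his orbit method; see Defosseux \cite{Defosseux} for a probabilistic treatment of these orbits. Hall \cite{Hall} studied the product of two functions in the range of the heat operator on compact symmetric spaces. The product formulas of Gasper \cite{Gasper} and of Remling and R\"osler \cite{RR15} answer a different question: they concern the product of two values of one eigenfunction.

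We first express the product of two solutions of the heat equation by a diffusion on Gram matrices (Theorem \ref{formula}). From this we deduce \eqref{P} in rank one for all nonnegative multiplicities, and we show that this range is exact. The same method applies to the simplex, to three continuous series in every rank and to compact symmetric spaces (Theorem \ref{main}).

\begin{remark}
We do not settle \eqref{finite} for any new finite root system, and we have not seen the affine problem stated in print for general multiplicities.

Three ideas in the proof are borrowed. Treating a dimension as a real parameter is the method of \cite{Roesler07, RR15}. Proving a product formula on a larger space that carries commuting operators is the method of Carlen, Geronimo and Loss \cite{CGL}. A minimum principle on polynomials was used by R\"osler \cite{Roesler99} to prove the positivity of Dunkl's intertwining operator.
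\end{remark}

\section{Basic notation and definitions}

We consider three families of compact spaces $X$. Each carries a probability measure $m$, an operator $L$ and a dense unital subalgebra $\A$ of the real algebra $C(X)$.

\medskip
{\bf The alcove.} Let $X=\{\pi/2\geq\theta_1\geq\dots\geq\theta_n\geq0\}$ and
$$
w_k(\theta)=\prod_{j=1}^n\sin^{2k_1}\theta_j\,\cos^{2k_0}\theta_j\,\prod_{i<j}|\sin^2\theta_i-\sin^2\theta_j|^{2k_2}.
$$
Here $m$ is proportional to $w_k\,d\theta$, $L=w_k^{-1}\sum_j\partial_j\,w_k\,\partial_j$, and $\A$ consists of the symmetric polynomials in $x_j=\sin^2\theta_j$. If $n\geq2$ we assume $k_0,k_1,k_2\geq0$. If $n=1$ we allow $k_0,k_1>-1/2$. In that case, with $N_1=2k_1+1$ and $N_2=2k_0+1$,
\begin{equation}\label{Jacobi}
L=4x(1-x)\,\partial_x^2+2\,\big(N_1-(N_1+N_2)\,x\big)\,\partial_x .
\end{equation}
The eigenfunctions of \eqref{Jacobi} are the Jacobi polynomials with parameters $\alpha=k_1-1/2$ and $\beta=k_0-1/2$. The eigenvalues are $-\lambda_j$, where $\lambda_j=4j(j+k_0+k_1)$.

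\medskip
{\bf The simplex.} Let $r\geq2$, $\kappa_i>-1/2$, $N_i=2\kappa_i+1$ and $|N|=N_1+\dots+N_r$. Let $X=\{x\in[0,1]^r\colon\sum x_i=1\}$. Here $m$ is proportional to $\prod x_i^{\kappa_i-1/2}dx$, $\A$ consists of the polynomials, and $L$ is the Wright--Fisher operator
\begin{equation}\label{WF}
L=4\sum_{i,j}(\delta_{ij}\,x_i-x_ix_j)\,\partial_i\partial_j+2\sum_i(N_i-|N|\,x_i)\,\partial_i .
\end{equation}

\medskip
{\bf Normal homogeneous spaces.} Let $X=U/K$, where $U$ is a compact connected Lie group with a bi-invariant metric and $K$ is a closed subgroup. This includes all compact symmetric spaces. Here $m$ is the invariant measure and $\A$ consists of the $U$-finite functions. The Laplace--Beltrami operator is $L=\sum_AY_A^2$, where $A$ runs over an orthonormal basis of the Lie algebra and $Y_A$ is the vector field on $X$ generated by $A$.

\medskip
We use the following standard facts (see \cite{RR11} for the alcove and \cite{DX} for orthogonal polynomials on the interval and the simplex). In each case, $\A$ is spanned by an orthonormal basis $(\phi_\nu)$ of $L^2(m)$ with $L\phi_\nu=-\lambda_\nu\phi_\nu$. The series
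$$
p_t(a,x)=\sum_\nu e^{-t\lambda_\nu}\phi_\nu(a)\,\phi_\nu(x),\qquad t>0,
$$
converges uniformly on $X\times X$, and it is the kernel of the Markov operator $P_t=e^{tL}$. On $\A$, the operator $P_t$ is defined for every real $t$.

Throughout, $s,t>0$ and $\tau=st/(s+t)$. We say that {\it \eqref{P} holds} if, for all $s,t>0$ and $a,b\in X$, there is a finite positive measure $\mu^{s,t}_{a,b}$ on $X$ which satisfies \eqref{P} for all $x$. Integration in $x$ shows that its mass is $p_{s+t}(a,b)$.

\section{A formula for the product of two solutions}

Let $\F$ be $\R$, $\C$ or the quaternions, and let $d=\dim_\R\F$. Let $H_l$ be the space of Hermitian $l\times l$ matrices over $\F$, and let $\mathcal P_l$ be the algebra of real polynomials on $H_l^r$.

Suppose first that $N=(N_1,\dots,N_r)$ consists of positive integers. We cut a matrix $z\in\F^{|N|\times l}$ into blocks $z_i$ of $N_i$ rows and set
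$$
\gamma(z)=(z_1^*z_1,\dots,z_r^*z_r)\in H_l^r .
$$
The image of $\gamma$ consists of the $g=(g_1,\dots,g_r)$ with $g_i\geq0$ and $\operatorname{rank}g_i\leq N_i$.

Let $A$ run over an orthonormal basis of the skew-Hermitian $|N|\times|N|$ matrices, for the inner product $\frac12\Re\tr(A^*B)$. For a real diagonal $l\times l$ matrix $D$, we define
$$
Y_A^Df(z)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}f(z+\epsilon AzD),\qquad \Delta_N^D=\sum_A(Y^D_A)^2 .
$$
The flow of $Y_A^D$ multiplies the $j$-th column of $z$ by $e^{\epsilon D_{jj}A}$.

For $g\in H_l^r$, $1\leq i\leq r$ and small real $\epsilon$, let $C_\epsilon=(I-\epsilon D^2)^{1/2}$ and
\begin{equation}\label{curve}
g^{i,\epsilon}_j=C_\epsilon\,g_j\,C_\epsilon+\delta_{ij}\,\epsilon\,D\,(g_1+\dots+g_r)\,D,\qquad
V_i^DF(g)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}F(g^{i,\epsilon}).
\end{equation}

\begin{lemma}\label{interp}
There are operators $G_N^D$ on $\mathcal P_l$, defined for all $N\in\R^r$, which do not raise the degree and satisfy
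\begin{align}
(G_N^DF)\circ\gamma&=\Delta^D_N(F\circ\gamma)&&\text{if all $N_i$ are positive integers,}\label{integer}\\
G_N^D&=G_M^D+2d\,\sum_{i=1}^r(N_i-M_i)\,V_i^D&&\text{for all $M,N\in\R^r$.}\label{affine}
\end{align}
\end{lemma}

\begin{proof}
Let $N^0=(l,\dots,l)$. The polynomial $\Delta^D_{N^0}(F\circ\gamma)$ is invariant under the unitary groups of the $r$ blocks. By the first fundamental theorem of invariant theory, it equals $(G^D_{N^0}F)\circ\gamma$ for a polynomial $G^D_{N^0}F$. This polynomial is unique, since the image of $\gamma$ has interior points, and its degree is at most that of $F$. We define $G^D_N$ by \eqref{affine} with $M=N^0$. Then \eqref{affine} holds for all $M$.

To prove \eqref{integer}, we add a zero row to the $i$-th block of $z$, and we call the new matrix $\tilde z$ and the new dimensions $\tilde N$. The basis of skew-Hermitian matrices is completed by $d-1$ diagonal matrices, whose flows fix $\tilde z$, and by the matrices
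$$
A_\xi=\begin{pmatrix}0&-\xi\\ \xi^*&0\end{pmatrix}.
$$
Here the new row is written last, and $\xi$ runs over the standard real orthonormal basis of $\F^{|N|}$. Up to $O(\epsilon^3)$, the flow of $Y^D_{A_\xi}$ turns the old rows into $z-\frac12\epsilon^2\,\xi\xi^*zD^2$ and the new row into $\epsilon\,\xi^*zD$. So $\gamma$ has no term of order $\epsilon$ along this flow. Put $g=\gamma(z)$. Since $\sum_\xi\xi\xi^*=d\,I$, the coefficients of $\epsilon^2$ in the $j$-th component of $\gamma$ add up to
$$
d\,\Big(-\tfrac12\,(g_jD^2+D^2g_j)+\delta_{ij}\,D\,(g_1+\dots+g_r)\,D\Big)=d\,\frac{d}{d\epsilon}\Big|_{\epsilon=0}g_j^{i,\epsilon}.
$$
Therefore
\begin{equation}\label{row}
\Delta^D_{\tilde N}(F\circ\gamma)(\tilde z)=\Delta_N^D(F\circ\gamma)(z)+2d\,V_i^DF(g).
\end{equation}

Suppose that all $N_i\geq l$. Up to the unitary groups of the blocks, every $z$ is obtained by adding zero rows to a matrix with dimensions $N^0$. So \eqref{integer} follows from \eqref{row}. For the other integer values of $N$, we add zero rows until all $N_i\geq l$ and use \eqref{row} again.
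\end{proof}

For $l=n$ and $D=I$ we write $L_N=G_N^I$. For $l=2n$ and $D=\operatorname{diag}(aI_n,bI_n)$ we write $G_N^{a,b}=G_N^D$. For $f,h\in\mathcal P_n$, we define $f\otimes h\in\mathcal P_{2n}$ by $(f\otimes h)(g)=f(g')\,h(g'')$, where $g_i'$ and $g_i''$ are the two diagonal $n\times n$ blocks of $g_i$. Finally, we define $\iota\colon H_n^r\to H_{2n}^r$ by
$$
\iota(x)_i=\begin{pmatrix}x_i&x_i\\x_i&x_i\end{pmatrix}.
$$
All exponentials below are taken on the finite-dimensional spaces of polynomials of bounded degree.

\begin{theorem}\label{formula}
For all $N\in\R^r$ and $f,h\in\mathcal P_n$, we have
\begin{equation}\label{key}
(e^{sL_N}f)\,(e^{tL_N}h)=e^{\tau L_N}\Big[\Big(\exp\Big(\frac{G_N^{s,-t}}{s+t}\Big)(f\otimes h)\Big)\circ\iota\Big].
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the $N_i$ are integers and $N_i\geq2n$. Write $z=(u,v)$, where $u$ and $v$ have $n$ columns each. For $D=\operatorname{diag}(aI_n,bI_n)$ we have $Y_A^D=a\,Y_A'+b\,Y_A''$, where $Y_A'$ acts on $u$ and $Y_A''$ acts on $v$. Expanding the squares gives
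\begin{equation}\label{square}
s\,(Y_A')^2+t\,(Y_A'')^2=\tau\,(Y_A'+Y_A'')^2+\frac1{s+t}\,(s\,Y_A'-t\,Y_A'')^2 .
\end{equation}
The Casimir operators $\sum(Y_A')^2$ and $\sum(Y_A'')^2$ commute with every $Y_A'$ and every $Y_A''$. By \eqref{integer}, the operators $G_N^{1,0}$, $G_N^{0,1}$ and $G_N^{1,1}$ commute, and
\begin{equation}\label{sum}
s\,G_N^{1,0}+t\,G_N^{0,1}=\tau\,G_N^{1,1}+\frac1{s+t}\,G_N^{s,-t}.
\end{equation}
Moreover $\gamma(u,u)=\iota(\gamma(u))$, and $Y_A'+Y_A''$ is tangent to the set $\{u=v\}$. Hence
\begin{equation}\label{inter}
\begin{gathered}
(G_N^{1,1}F)\circ\iota=L_N(F\circ\iota),\\
G_N^{1,0}(f\otimes h)=L_Nf\otimes h,\qquad G_N^{0,1}(f\otimes h)=f\otimes L_Nh .
\end{gathered}
\end{equation}

The commutation relations, \eqref{sum} and \eqref{inter} are polynomial identities in $N$, so they hold for all $N\in\R^r$. We exponentiate \eqref{sum}, apply the result to $f\otimes h$ and compose with $\iota$. By \eqref{inter}, this gives \eqref{key}.
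\end{proof}

We now identify $L_N$. Let $\Sigma=\{x\in H_n^r\colon x_i\geq0,\ \sum x_i=I\}$.

\begin{lemma}\label{radial}
For every $N\in\R^r$, the restriction of $L_Nf$ to $\Sigma$ depends only on the restriction of $f$.
\begin{itemize}
\item[(i)] If $n=1$ and $\F=\R$, the induced operator is \eqref{WF}.
\item[(ii)] Let $r=2$, and let $\sin^2\theta_j$ be the eigenvalues of the matrix $x_1$. On the symmetric polynomials in these eigenvalues, the induced operator is the operator $L$ of the alcove, with
\begin{equation}\label{mult}
k_2=\frac d2,\qquad k_1+\frac12=k_2\,(N_1-n+1),\qquad k_0+\frac12=k_2\,(N_2-n+1).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
All the operators are affine in $N$, so we may assume that the $N_i$ are integers and $N_i\geq n$. Then $\gamma$ maps the Stiefel manifold $\{z^*z=I\}$ onto $\Sigma$, and the fields $Y_A^I$ are tangent to this manifold. This proves the first assertion. In case (i), $\Delta_N^I$ is the Laplacian of the unit sphere, and \eqref{WF} is its usual expression in the variables $x_i=|z_i|^2$.

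In case (ii), $\Delta_N^I$ commutes with the unitary groups of the two blocks and with the unitary group of $\F^n$ acting on the right. Using these groups, we may assume that the $j$-th column of $z$ is $\sin\theta_j\,e_j+\cos\theta_j\,e_j'$, where $(e_j)$ and $(e'_j)$ are the standard bases of the two blocks. If $\theta$ is interior to the alcove, first-order perturbation of the eigenvalues gives $Y_A^I\theta_j=\Re(e_j^*Ae_j')$. These linear forms in $A$ are orthonormal, so $\sum_AY^I_A\theta_i\,Y^I_A\theta_j=\delta_{ij}$.

The image of the invariant measure of the Stiefel manifold under $z\mapsto\theta$ is the Jacobi ensemble (\cite[Chapter 3]{Forrester}). Its density is proportional to $w_k$, with $k$ given by \eqref{mult}. The fields $Y_A^I$ preserve the invariant measure. Hence
$$
\int(\Delta_N^I\phi)\,\psi\,w_k\,d\theta=-\int\nabla\phi\cdot\nabla\psi\ w_k\,d\theta
$$
for $\phi\in\A$ and every test function $\psi$ on the open alcove. Thus $\Delta_N^I\phi=L\phi$.
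\end{proof}

\begin{remark}
Formula \eqref{P} involves three points $a$, $b$ and $c$, but the operator $G_N^{s,-t}$ moves only two. The point $c$ enters \eqref{key} as their common starting point. For $n=1$ and $\F=\R$ we therefore need only the Gram matrices of two vectors, and we will see that these cause no loss of positivity in any real dimension $N_i\geq1$. This is why we reach all $k\geq0$ in rank one.
\end{remark}

\section{Positive product formulas}

\begin{theorem}\label{main}
We have the following results on the product formula \eqref{P}.
\begin{itemize}
\item[(i)] On the alcove of rank one, \eqref{P} holds if and only if $k_0\geq0$ and $k_1\geq0$. Equivalently, it holds for the Jacobi heat kernel if and only if $\alpha,\beta\geq-1/2$.

\item[(ii)] On the alcove of rank one, whatever $s$ and $t$, the formula \eqref{P} fails for some $a$ and $b$ if $\tau$ is replaced by a larger time.

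\item[(iii)] On the simplex, \eqref{P} holds if and only if $\kappa_i\geq0$ for all $i$.

\item[(iv)] On the alcove of rank $n\geq2$, \eqref{P} holds if $k_2\in\{1/2,1,2\}$ and
$$
k_0+\tfrac12,\ k_1+\tfrac12\ \in\ \{k_2,\,2k_2,\,\dots,\,(n-1)\,k_2\}\cup[\,n\,k_2,\infty).
$$

\item[(v)] On every normal homogeneous space $U/K$, and in particular on every compact symmetric space, \eqref{P} holds.
\end{itemize}
\end{theorem}

Averaging (v) over the $K$-orbits of $a$ and $b$ gives \eqref{P} for the radial heat kernel of a compact symmetric space. In type $A_n$ this covers $k=1/2$, $1$ and $2$, while (i) covers all $k$ in type $A_1$. These cases lead us to the following statement, which we do not prove.

\begin{conjecture}
The formula \eqref{P} holds on the alcove of type $A_n$ for all $n$ and all $k\geq0$.
\end{conjecture}

\begin{corollary}\label{cor}
Let $X$ be one of the spaces on which Theorem \ref{main} gives \eqref{P}.
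\begin{itemize}
\item[(a)] There is a Markov kernel $\Lambda$ from $X$ to $X\times X$, depending on $s$ and $t$ but not on $x$, such that for all $x\in X$
\begin{equation}\label{split}
p_s(a,x)\,p_t(b,x)\,dm(a)\,dm(b)=\int_X\Lambda(c;da\,db)\,p_\tau(c,x)\,dm(c).
\end{equation}
Thus, from one observation of the diffusion at time $\tau$, we can produce independent observations at times $s$ and $t$ without knowing the starting point.

\item[(b)] Let $1\leq q\leq\infty$ and $f,h\in L^q(m)$. Then $(P_sf)(P_th)=P_\tau\varphi$, where
$$
\|\varphi\|_q\leq(\max p_{s+t})^{1/q}\,\|f\|_q\,\|h\|_q ,
$$
and $\varphi\geq0$ if $f,h\geq0$.

\item[(c)] If $X=U/K$, the heat trace $Z(t)=\sum_\nu e^{-t\lambda_\nu}$ satisfies
$$
Z(s)\,Z(t)\leq Z(s+t)\,Z\Big(\frac{st}{s+t}\Big).
$$
\end{itemize}
\end{corollary}

\begin{proof}
We use the operator $\Pi_\tau$ of Lemma \ref{criterion} below. For each $c$, the functional $F\mapsto\Pi_\tau F(c)$ is positive and unital on the dense subalgebra $\A\otimes\A$ of $C(X\times X)$. It is therefore given by a probability measure $\Lambda(c;\cdot)$, which is weakly continuous in $c$. The two sides of \eqref{split} agree on $\A\otimes\A$ by the definition of $\Pi_\tau$. This proves (a).

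Integrating \eqref{split} in $x$, we get $\int\Lambda(c;\cdot)\,dm(c)=p_{s+t}\,m\otimes m$. We set $\varphi(c)=\int f(a)\,h(b)\,\Lambda(c;da\,db)$. Then (b) follows from \eqref{split} and Jensen's inequality.

For (c), take $a=b=x$ in \eqref{P}. The measure has mass $Z(s+t)$, and $p_\tau(c,x)\leq p_\tau(x,x)=Z(\tau)$ by homogeneity and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the product formulas}

This section contains the proof of Theorem \ref{main}.

\subsection{Reduction to the algebra $\A$}

For $\sigma>0$, we define a linear map $\Pi_\sigma\colon\A\otimes\A\to\A$ by
$$
\Pi_\sigma(f\otimes h)=P_{-\sigma}\big((P_sf)\,(P_th)\big).
$$
Note that $\Pi_\sigma1=1$.

\begin{lemma}\label{criterion}
Fix $s,t,\sigma>0$. The following statements are equivalent.
\begin{enumerate}
\item For all $a,b\in X$ there is a finite positive measure $\mu_{a,b}$ such that $p_s(a,x)\,p_t(b,x)=\int p_\sigma(c,x)\,d\mu_{a,b}(c)$ for all $x$.
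\item $\Pi_\sigma F\geq0$ for every $F\in\A\otimes\A$ which is nonnegative on $X\times X$.
\item $\Pi_\sigma(f\otimes h)\geq0$ for all nonnegative $f,h\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $\phi\in\A$ be nonnegative. Then
$$
\int p_s(a,x)\,p_t(b,x)\,P_{-\sigma}\phi(x)\,dm(x)=\int\phi\,d\mu_{a,b}\geq0 .
$$
We multiply by $F(a,b)\geq0$ and integrate in $a$ and $b$. This gives $\int\phi\,\Pi_\sigma F\,dm\geq0$. Since $\A$ is dense and $m$ has full support, (2) follows. Clearly (2) implies (3).

Assume (3). Choose nonnegative $f_j,h_j\in\A$ such that $f_j\,m\to\delta_a$ and $h_j\,m\to\delta_b$ weakly. Since the heat kernel is continuous on $X\times X$, we have $P_sf_j\to p_s(a,\cdot)$ and $P_th_j\to p_t(b,\cdot)$ uniformly. The measures $\mu_j=\Pi_\sigma(f_j\otimes h_j)\,m$ are positive and satisfy
$$
P_sf_j(x)\,P_th_j(x)=\int p_\sigma(c,x)\,d\mu_j(c).
$$
Their masses $\int(P_sf_j)(P_th_j)\,dm$ are bounded. Any weak limit point of $(\mu_j)$ satisfies (1).
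\end{proof}

\subsection{Reduction to a minimum principle}

\begin{lemma}\label{minimum}
Let $\mathcal V$ be a finite-dimensional space of continuous real functions on a topological space, let $\Omega$ be a compact subset of that space, and let $G\colon\mathcal V\to\mathcal V$ be linear. Suppose that $GF(g)\geq0$ whenever $F|_\Omega$ attains its minimum at $g$. If $F\geq0$ on $\Omega$, then $e^GF\geq0$ on $\Omega$.
\end{lemma}

\begin{proof}
For small $\epsilon>0$ the operator $1-\epsilon G$ is invertible. Let $F\geq0$ on $\Omega$ and $F_1=(1-\epsilon G)^{-1}F$. At a minimum point $g$ of $F_1|_\Omega$, we have $F_1(g)=F(g)+\epsilon\,GF_1(g)\geq0$. So $F_1\geq0$ on $\Omega$. We conclude with $e^G=\lim_j(1-G/j)^{-j}$.
\end{proof}

\subsection{Normal homogeneous spaces}

Let $Y_A'$ and $Y_A''$ be the field $Y_A$ acting on the first and on the second factor of $X\times X$, and let
$$
G=\frac1{s+t}\sum_A(s\,Y_A'-t\,Y_A'')^2 .
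$$
The identity \eqref{square} and the commutation of the Casimir operators hold here too. As in the proof of Theorem \ref{formula}, we obtain $\Pi_\tau F(c)=(e^GF)(c,c)$. Each $F\in\A\otimes\A$ lies in a finite-dimensional $(U\times U)$-invariant space, which $G$ preserves. A sum of squares of vector fields satisfies the hypothesis of Lemma \ref{minimum} with $\Omega=X\times X$. By Lemma \ref{criterion}, this proves (v).

\subsection{The alcove and the simplex: sufficiency}

For (i) and (iii) we take $n=1$ and $\F=\R$. For (iv) we take $r=2$ and choose $\F$ and $N$ by \eqref{mult}. In all three cases the hypothesis on the multiplicities reads
$$
N_i\in\{n,\,n+1,\,\dots,\,2n-2\}\cup[\,2n-1,\infty)\qquad\text{for all $i$,}
$$
where the first set is empty if $n=1$. We call the index $i$ {\it free} if $N_i\geq2n-1$. Let $D=\operatorname{diag}(sI_n,-tI_n)$.

\medskip
{\bf Step 1. The state space.} Let $\Omega$ be the set of $g\in H_{2n}^r$ such that:
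\begin{itemize}
\item $g_i\geq0$ for all $i$;
\item both diagonal $n\times n$ blocks of $g_1+\dots+g_r$ are equal to $I_n$;
\item $\operatorname{rank}g_i\leq N_i$ if $i$ is not free.
\end{itemize}
This set is compact. It contains $\iota(\Sigma)$, because $\operatorname{rank}\iota(x)_i\leq n\leq N_i$.

Let $F\in\mathcal P_{2n}$, and suppose that $F|_\Omega$ attains its minimum at $g$. We will show that $G_N^DF(g)\geq0$.

\medskip
{\bf Step 2. Integer dimensions adapted to $g$.} We set
$$
M_i=\begin{cases}
N_i&\text{if $i$ is not free,}\\
2n-1&\text{if $i$ is free and $g_i$ is singular,}\\
2n&\text{if $i$ is free and $g_i$ is invertible.}
\end{cases}
$$
These are positive integers, and $\operatorname{rank}g_i\leq M_i$. Hence $g=\gamma(z)$ for some $z=(u,v)\in\F^{|M|\times2n}$, and $u^*u=v^*v=I_n$. The flow of $Y_A^D$ is
$$
z_\epsilon=(e^{\epsilon sA}u,\,e^{-\epsilon tA}v).
$$
It preserves $u^*u$ and $v^*v$, and the $i$-th component of $\gamma(z_\epsilon)$ has rank at most $M_i$. So $\gamma(z_\epsilon)\in\Omega$ for all real $\epsilon$, and $F(\gamma(z_\epsilon))$ is minimal at $\epsilon=0$. By \eqref{integer},
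\begin{equation}\label{step2}
G_M^DF(g)=\sum_A(Y_A^D)^2(F\circ\gamma)(z)\geq0 .
\end{equation}

\medskip
{\bf Step 3. The remaining dimensions.} Let $i$ be free, and consider the curve $g^{i,\epsilon}$ of \eqref{curve}. The first diagonal block of $\sum_jg^{i,\epsilon}_j$ is $(1-\epsilon s^2)I_n+\epsilon s^2I_n=I_n$, and the second is $I_n$ in the same way. For $j\neq i$, the matrix $C_\epsilon g_jC_\epsilon$ is nonnegative and has the rank of $g_j$. For small $\epsilon\geq0$, the matrix $g_i^{i,\epsilon}$ is a sum of two nonnegative matrices, and its rank is unrestricted. Hence $g^{i,\epsilon}\in\Omega$ for small $\epsilon\geq0$, and $V_i^DF(g)\geq0$.

If $g_i$ is singular, then $N_i-M_i\geq0$. If $g_i$ is invertible, then $g^{i,\epsilon}\in\Omega$ for small $\epsilon$ of either sign, so $V_i^DF(g)=0$. In both cases,
$$
(N_i-M_i)\,V_i^DF(g)\geq0 .
$$
For the indices which are not free, $N_i=M_i$. By \eqref{affine} and \eqref{step2}, we obtain $G_N^DF(g)\geq0$.

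\medskip
{\bf Step 4. Conclusion.} Let $f,h\in\A$ be nonnegative. We regard them as restrictions to $\Sigma$ of elements of $\mathcal P_n$. For the alcove this is possible because $\sum_j\sin^{2q}\theta_j=\Re\tr x_1^q$. If $g\in\Omega$, then $g'$ and $g''$ belong to $\Sigma$, so $f\otimes h\geq0$ on $\Omega$. By Lemma \ref{radial} and Theorem \ref{formula},
$$
\Pi_\tau(f\otimes h)=\Big(\exp\Big(\frac{G_N^D}{s+t}\Big)(f\otimes h)\Big)\circ\iota\qquad\text{on $\Sigma$.}
$$
The right-hand side is nonnegative by Lemma \ref{minimum} and Steps 1--3. Lemma \ref{criterion} now gives \eqref{P}. This proves (iv) and the sufficiency in (i) and (iii).

\subsection{Necessity of the conditions in (i) and (iii)}

Suppose that \eqref{P} holds for the operator \eqref{Jacobi}. Take $s=t=\epsilon\in(0,1)$ and put $x=\epsilon\xi$. In the variable $\xi$, the operator $\epsilon L$ becomes
$$
B_\epsilon=4\xi\,(1-\epsilon\xi)\,\partial_\xi^2+2\,\big(N_1-\epsilon\,(N_1+N_2)\,\xi\big)\,\partial_\xi .
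$$
Let $R$ denote the restriction of a polynomial in $(\xi,\eta)$ to $\xi=\eta$, and let
$$
Q(\xi,\eta)=\frac{\xi+\eta}2-\frac{(\xi-\eta)^2}{16}-N_1 .
$$
By statement (2) of Lemma \ref{criterion}, applied to $Q^2$ at the point $x=\epsilon$,
$$
T(\epsilon)=\Big[e^{-B_\epsilon/2}\,R\,(e^{B_\epsilon}\otimes e^{B_\epsilon})\,Q^2\Big](1)\geq0 .
$$
Only polynomials of bounded degree occur, so $T$ is continuous and $T(0)\geq0$.

The operator $B_0=4\xi\partial_\xi^2+2N_1\partial_\xi$ lowers the degree. Hence $T(0)$ is a polynomial in $N_1$, and we may compute it for positive integers $N_1$. Then $B_0$ is the Laplacian of $\R^{N_1}$ in the variable $\xi=|u|^2$. We use \eqref{square} with $s=t=1$ and with partial derivatives in place of $Y_A'$ and $Y_A''$. It gives
$$
T(0)={\bf E}\,\big[Q(|e_1+W|^2,|e_1-W|^2)^2\big],
$$
where $W$ is a standard Gaussian vector of $\R^{N_1}$. Now
$$
Q(|e_1+W|^2,|e_1-W|^2)=W_2^2+\dots+W_{N_1}^2-(N_1-1).
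$$
Therefore $T(0)=2(N_1-1)=4k_1$ for all real $N_1$, and $k_1\geq0$. The symmetry $x\mapsto1-x$ gives $k_0\geq0$. This completes the proof of (i).

On the simplex, the polynomials in the single variable $x_i$ form a subalgebra on which \eqref{WF} acts as \eqref{Jacobi}, with parameters $N_i$ and $|N|-N_i$. The same computation gives $\kappa_i\geq0$, which completes the proof of (iii).

\subsection{Optimality of the time}

Suppose that the statements of Lemma \ref{criterion} hold for the operator \eqref{Jacobi} and for some $s,t,\sigma>0$. Let $q_j$ be the monic eigenpolynomial of degree $j$. Its zeros lie in $[0,1]$, so $|q_j|\leq1$ on $[0,1]$. Statement (2), applied to $1\pm q_i\otimes q_j$, shows that $|\Pi_\sigma(q_i\otimes q_j)|\leq1$ on $[0,1]$.

The polynomial $\Pi_\sigma(q_i\otimes q_j)$ has degree $i+j$ and leading coefficient $\exp(\sigma\lambda_{i+j}-s\lambda_i-t\lambda_j)$. By Chebyshev's theorem, a polynomial of degree $l$ which is bounded by $1$ on $[0,1]$ has leading coefficient at most $4^l$. Hence
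$$
\sigma\lambda_{i+j}-s\lambda_i-t\lambda_j\leq(i+j)\log4 .
$$
We take $i=\lfloor t\rho\rfloor$ and $j=\lfloor s\rho\rfloor$, divide by $4\rho^2$ and let $\rho\to\infty$. This gives $\sigma\,(s+t)^2\leq st^2+ts^2$, that is, $\sigma\leq\tau$. This proves (ii) and completes the proof of Theorem \ref{main}.

\end{document}
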